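\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{cor}{\bf Corollary}[section]
\newtheorem{nota}{\bf Notation}[section]
\newtheorem{lem}{\bf Lemma}[section]

\begin{document}
\begin{center}
{\bf Triple arrays from projective planes and from large symmetric designs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that Agrawal's conjecture on extremal triple arrays has at most finitely many exceptions: every symmetric $2$-design of sufficiently large order, with any choice of base point, can be arranged into a triple array. We also prove the conjecture for every projective plane of order $n>2$. In particular, there is an $(s+1)\times s^2$ triple array on $s(s+1)$ symbols for every prime power $s>2$. This extends a theorem of Bagchi and Bagchi (2026), which needs a plane of odd order containing an oval.
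\end{abstract}

\section{Introduction}

A $p\times q$ \textbf{triple array} is a rectangular array in which no row or column repeats a symbol, all symbols occur equally often, and each of the following numbers is constant: the number of symbols shared by two rows, by two columns, and by a row and a column. These arrays go back to Agrawal \cite{agr}, and they are optimal designs for the two-way elimination of heterogeneity \cite{bs}. Apart from trivial cases, the number of symbols is at least $p+q-1$ (see \cite{mcs}). The array is \textbf{extremal} when this bound is attained.

A \textbf{symmetric $2$-$(v,k,\lambda)$ design} has $v$ points and $v$ blocks of size $k$, with any two points in $\lambda$ blocks. Each point is then in $k$ blocks, and any two blocks share $\lambda$ points. The \textbf{order} of the design is $n=k-\lambda$. The \textbf{projective planes} are the symmetric designs with $\lambda=1$.

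\begin{nota}
Let $\mathcal D$ be a symmetric design of order $n\geq2$ and let $\infty$ be one of its points. We write $\mathbb A(\mathcal D,\infty)$ for the following pair of set systems on the points other than $\infty$. The \textbf{row sets} are the complements of the $k$ blocks through $\infty$, and the \textbf{column sets} are the $v-k$ other blocks. We call $\mathbb A(\mathcal D,\infty)$ \textbf{orderable} if there is a $k\times(v-k)$ array whose rows and columns contain exactly these sets of symbols.
\end{nota}

Such an array is an extremal triple array, and every extremal triple array arises in this way \cite{mcs, go}. Replacing $\mathcal D$ by its complement transposes the array. The following strong form of Agrawal's conjecture was formulated by Gordeev and \"Ohman \cite{go}.

\medskip
\textbf{Agrawal's conjecture}: If $\mathcal D$ has order $n>2$, then $\mathbb A(\mathcal D,\infty)$ is orderable for every point $\infty$.
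\medskip

The statement is false for $n=2$. Three infinite series of triple arrays are known (see the account in \cite{cyz}). They are the Paley arrays of Preece et al \cite{pwy}, the arrays obtained from difference sets by Nilson and Cameron \cite{nc}, and the arrays of Bagchi and Bagchi \cite{bb}. The last paper is the closest to ours. It proves that $\mathbb A(\Pi,\infty)$ is orderable when $\Pi$ is a projective plane of odd order and $\infty$ lies on an oval of $\Pi$.

We prove two results. The first (Theorem 2.1 below) is that the conjecture holds for \textbf{every} projective plane of order $n>2$. This includes the even prime powers, the case of Conjecture 54 of \cite{go} which was left open in \cite{bb}. The second (Theorem 3.1 below) is that the conjecture holds for \textbf{every} symmetric design whose order exceeds an absolute constant. A symmetric design of order $n\geq 2$ has at most $n^2+n+1$ points, so at most finitely many designs can violate the conjecture. Our constant is very large and we do not compute it. Thus the conjecture is not settled here for small designs other than planes and their complements.

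The construction for planes is elementary. As in \cite{bb}, we group the columns into pencils. We start from a Latin square, as do the sesqui-arrays of \cite{bcn}, and then make corrections along two lines. These lines take over the role of the oval.

For general designs we view the problem as one of decomposing a tripartite graph into triangles. The standard decomposition theorems assume a large minimum degree \cite{bklot, dlp}, or that every small set of vertices has about the expected number of common neighbours \cite{kee}. Our graphs need not have either property. We use the method of iterative absorption \cite{gklo, min}, from which we borrow the nested random sets, the covering-down step, and the idea of improving regularity by a fractional decomposition. Our pseudorandomness condition, spectral expansion of vertex links, comes from the theory of high-dimensional expanders (see \cite{opp}). We need no absorbing gadgets. Instead we confine the last uncovered edges to a few rows which are completed by K\"onig's edge colouring theorem, much as Smith and Hartley \cite{sh} arrange a symmetric design into a Youden square.

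\section{Construction from a projective plane}

A set of permutations of a set $K$ is \textbf{sharply transitive} if, for all $s,t\in K$, exactly one of its members maps $s$ to $t$. We begin with:

\begin{lem}
Let $n\geq5$, $n\neq6$. Let $K$ be a set of size $n+1$, and let $\omega,o$ be distinct elements of $K$. There is a sharply transitive set of permutations of $K$, containing the identity, such that the square of each member fixes $\omega$ and $o$.
\end{lem}

\textbf{Proof:} For odd $n$, let $K=\mathbb Z_n\cup\{\omega\}$ and $o=0$. Take the identity and, for each $i\in\mathbb Z_n$, the involution which exchanges $\omega$ with $i$ and maps every other $t$ to $2i-t$.

For even $n\geq10$, let $K=\mathbb Z_{n-3}\cup\Omega$, where $|\Omega|=4$ and $\omega,o\in\Omega$. Let $\tau$ exchange the four elements of $\Omega$ with $0,1,2,-2$, contain the cycle $-3\mapsto-1\mapsto3\mapsto-3$, and map every remaining $t$ to $-t$. Since $n-3\geq7$ is odd, the differences $\tau(t)-t$ within $\mathbb Z_{n-3}$ are the non-zero residues other than $-2,-4,6$, each occurring once. Take the identity, the $n-3$ conjugates of $\tau$ by translations, and three more permutations. These act on $\mathbb Z_{n-3}$ as the translations by $-2,-4,6$ and on $\Omega$ as the three double transpositions.

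For $n=8$, take the identity and
$$\begin{array}{ll}
(\omega\,o)(1\,2)(3\,4\,5\,6\,7), & (\omega\,1)(o\,2)(3\,6)(4\,7\,5),\\
(\omega\,2)(o\,1)(3\,7\,4\,6\,5), & (\omega\,3)(o\,4)(1\,5\,7)(2\,6),\\
(\omega\,4)(o\,3)(1\,7\,6)(2\,5), & (\omega\,5)(o\,6)(1\,4\,3)(2\,7),\\
(\omega\,6)(o\,7)(1\,3\,5)(2\,4), & (\omega\,7)(o\,5)(2\,3)(1\,6\,4). \qquad \Box
\end{array}$$

\begin{nota}
Let $\Pi$ be a projective plane of order $n\geq5$, and let $\infty$ be a point of $\Pi$. By the Bruck--Ryser theorem, $n\neq6$. Let $\pi_i$ be the permutation constructed in Lemma 2.1 which maps $\omega$ to $i$. So $\pi_\omega$ is the identity and $\pi_i(i)=\omega$. Put $W=K\setminus\{\omega,o\}$, and put $\chi(i)=\pi_i(o)$ for $i\in W$. Then $\chi$ is a permutation of $W$ without fixed points, and $\pi_i(\chi(i))=o$.

Label the lines through $\infty$ as $B_i$, $i\in K$. Choose four distinct points $x_o,p\in B_o$ and $e_o,e'\in B_\omega$, all different from $\infty$. Let $z$ be the line $x_oe_o$ and $z'$ the line $x_oe'$. For $i\in W$, let $x_i=z\cap B_i$ and $y_i=z'\cap B_i$.

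The lines $py_i$, $i\in W$, are the lines through $p$ other than $B_o$ and $pe'$. Exactly one of them, say $py_{i^*}$, contains $e_o$. For $i\neq i^*$, the line $py_i$ meets $z$ in a point $x_{\psi(i)}$. The map $\psi:W\setminus\{i^*\}\to W$ is injective. It has no fixed point, since $p\notin B_i$.
\end{nota}

\begin{lem}
The lines $B_i$, $i\in W$, can be labelled so that $\psi(i)\neq\chi(i)$ for all $i\neq i^*$.
\end{lem}

\textbf{Proof:} Regard $\psi$ and $\chi$ as directed graphs, with $n-2$ and $n-1$ arcs. Under a random labelling, each arc of $\psi$ is an arc of $\chi$ with probability $1/(n-2)$. So the mean number of common arcs is $1$, and it suffices to find a labelling with at least two common arcs.

If $n\geq7$, each graph has two vertex-disjoint arcs, because an arc meets at most two others. If $n=5$, then $\chi(i)=2i$ is a $4$-cycle. In this case $\psi$ has two arcs which are disjoint or form a directed path, and both patterns occur in a $4$-cycle. $\Box$

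\begin{theo}
Let $\Pi$ be a projective plane of order $n>2$. Then $\mathbb A(\Pi,\infty)$ is orderable for every point $\infty$ of $\Pi$.
\end{theo}

\textbf{Proof:} The planes of orders $3$ and $4$ are unique and have point-transitive groups. So for these orders it is enough that extremal $4\times9$ and $5\times16$ triple arrays exist, and this is known (see \cite{go} and the introduction of \cite{bb}).

Let $n\geq5$, and use a labelling as in Lemma 2.2. Put $e_{\chi(i)}=py_i\cap B_\omega$ for $i\neq i^*$, and $e_{\chi(i^*)}=e'$. Then $e_t$, $t\in K\setminus\{\omega\}$, are all the points of $B_\omega$ other than $\infty$.

We colour the pairs $(y,\ell)$, where $\ell$ is a line missing $\infty$ and $y\in\ell$, by elements of $K$. Colour $i$ means that $y$ is placed in row $B_i$ and column $\ell$. Call a line \textbf{correct} if it sees every colour once. Call a point $y\neq\infty$ of $B_i$ \textbf{correct} if it sees every colour other than $i$ once. We must make all these lines and points correct.

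To start, give $(y,\ell)$ the colour $\pi_i(t)$ when $y\in B_i$ and $e_t\in\ell$. By sharp transitivity, all lines are correct. A point of $B_i$, $i\neq\omega$, sees the colours $\pi_i(t)$ with $t\neq\omega$, so it is correct too. However, $e_t$ sees only the colour $t$. We repair this in three steps. The first two only exchange colours within lines, so the lines stay correct.

\emph{Step 1.} For $t\in W$ and $i\in K\setminus\{\omega,t\}$, exchange the colours of $e_t$ and $x_i$ on the line $e_tx_i$. Now $e_t$ sees $\pi_i(t)$ for these $i$, and it sees $t=\pi_\omega(t)$ on the line $e_tx_t$. It misses only $\pi_t(t)=\omega$, so it is correct. On the lines other than $z$, the point $x_o$ sees each colour in $W$ once. On those lines $x_i$, for $i\in W$, sees each colour except $i$ and $o$ once.

\emph{Step 2.} For each $i\in W\setminus\{i^*\}$, do the following with $t=\chi(i)$. The line $py_i$ contains $e_t$ and $x_{\psi(i)}$. On it, $y_i$ has colour $\pi_i(t)=o$. Since $\psi(i)\neq t$, Step 1 has given $x_{\psi(i)}$ the colour $t$ on this line. Exchange these two colours. On the line $e_oy_i$, the point $y_i$ has colour $\pi_i(o)=t$ and $e_o$ has colour $o$. Exchange these as well.

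The point $y_i$ is still correct. On the lines other than $z$, the point $x_{\psi(i)}$ now sees each colour except $\psi(i)$ and $\chi(i)$ once. On those lines $e_o$ sees the colours $\chi(i)$, $i\neq i^*$, and it sees $o$ on $e_oy_{i^*}$.

\emph{Step 3.} Recolour the line $z$. Give $x_{\psi(i)}$ the colour $\chi(i)$ for each $i\neq i^*$, and give the one remaining point $x_j$, $j\in W$, the colour $o$. Give $x_o$ the colour $\omega$ and $e_o$ the colour $\chi(i^*)$. These colours are distinct, and each point of $z$ receives the one colour it still needed. Hence all points and lines are correct. $\Box$

\begin{cor}
For $n>2$, an $(n+1)\times n^2$ triple array on $n(n+1)$ symbols exists if and only if a projective plane of order $n$ exists. In particular, there is one for every prime power $n>2$.
\end{cor}

\section{Construction from a large symmetric design}

\begin{nota}
Let $\mathcal D$ be a symmetric $2$-$(v,k,\lambda)$ design of order $n$ with base point $\infty$. By taking complements we may assume that $\alpha:=k/v\leq1/2$. Since $n=k(v-k)/(v-1)$ and $\lambda\geq1$, we have
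$$k/2\leq n\leq k,\qquad \lambda\leq\alpha k,\qquad 1/\alpha\leq k.$$
Let $\Gamma$ be the tripartite graph whose parts are the set $R$ of rows, the set $C$ of columns and the set $S$ of symbols of $\mathbb A(\mathcal D,\infty)$. Every row is joined to every column, and each symbol is joined to the rows and columns containing it. The edges between $C$ and $S$ are called \textbf{flags}. A \textbf{packing} is a set of edge-disjoint triangles.
\end{nota}

Thus $\mathbb A(\mathcal D,\infty)$ is orderable if and only if some packing covers all edges of $\Gamma$.

\begin{nota}
For a bipartite graph, let $\sigma_2$ be the second largest singular value of its biadjacency matrix. The graph is a \textbf{$(d_1,d_2;\delta)$-expander} if the degrees on its two sides are $(1\pm\delta)d_1$ and $(1\pm\delta)d_2$, and $\sigma_2\leq\delta\sqrt{d_1d_2}$. When $d_1=d_2=d$ we call it a \textbf{$(d,\delta)$-expander}.

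Let $H$ be tripartite. The \textbf{link} $H_u$ of a vertex $u$ is the bipartite graph induced on its neighbours. We call $H$ \textbf{$(D,\delta)$-good} if every link is a $(D,\delta)$-expander. For an edge $uy$, the edges $uy'$ for which $uyy'$ is a triangle form a \textbf{fan}; so each edge has a fan at each end. A set of edges of a $(D,\delta)$-good graph is \textbf{$\gamma$-sparse} if it has at most $\gamma D$ edges in every fan.

We call $H$ \textbf{$\beta$-balanced} if, at each vertex $u$, the numbers of edges going to the two other parts differ by at most $\beta\deg u$. It is \textbf{divisible} if it is $0$-balanced.
\end{nota}

Deleting vertices does not increase $\sigma_2$. Adding or deleting a graph whose degrees on the two sides are at most $d_1$ and $d_2$ changes $\sigma_2$ by at most $\sqrt{d_1d_2}$. It follows that if $H$ is $(D,\delta)$-good and $W$ is $\gamma$-sparse, then $H-W$ is $(D,\delta+2\gamma)$-good. By counting edges in a link, $W$ contains at most a fraction $\gamma/(1-\delta)$ of the edges at any vertex, and $H$ is $O(\delta)$-balanced. Removing a packing preserves divisibility.

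Every edge of $\Gamma$ lies in exactly $n$ triangles, so $\Gamma$ is divisible. The incidence matrices of $\mathcal D$ and of its complement have $\sigma_2=\sqrt n$. The matrix of each link of $\Gamma$ is a submatrix of one of these or of the all-one matrix. Hence $\Gamma$ is $(n,n^{-1/2})$-good. Likewise the flags form a $(k,n;n^{-1/2})$-expander.

Besides Chernoff's bound and the expander mixing lemma, we use the following three results.

\begin{itemize}
\item[(A)] (Matrix Bernstein inequality \cite{tr}.) Let $Z_i$ be independent real $N_1\times N_2$ random matrices with mean zero and $\|Z_i\|\leq b$. Suppose that $\sum\mathbb EZ_iZ_i^T$ and $\sum\mathbb EZ_i^TZ_i$ have norm at most $\nu$. Then $\|\sum Z_i\|\geq t$ with probability at most $(N_1+N_2)\exp(-t^2/(2\nu+2bt/3))$.

\item[(B)] (Ehard, Glock and Joos \cite[Theorem 1.2]{egj}, with $r=3$, $\delta=1/2$.) Let $\epsilon=1/900$ and let $\Delta$ be large. Let $\mathcal H$ be a $3$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$ and at most $\exp(\Delta^{\epsilon^2})$ edges. Take at most $\exp(\Delta^{\epsilon^2})$ non-negative weight functions $w$ on its edges, each with total weight $w(\mathcal H)\geq\Delta^{3/2}\max w$. Then there is a matching whose weight is $(1\pm\Delta^{-\epsilon})w(\mathcal H)/\Delta$ for each of these $w$.

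\item[(C)] (Haxell \cite{hax}.) If the vertices of a graph of maximum degree at most $\Delta$, $\Delta\geq1$, are partitioned into sets of size at least $2\Delta$, then some independent set meets all these sets.
\end{itemize}

When a large parameter $D$ is understood, an event is \textbf{very likely} if it fails with probability at most $\exp(-D^{c})$ for a constant $c>0$. Polynomially many very likely events hold simultaneously.

\medskip
\textbf{Two lemmas on expanders.}

\begin{lem}
Let $B$ be a $(d_1,d_2;\delta)$-expander on $N$ vertices, where $\delta\leq1/2$. Let $0<p\leq1$ and $d=pd_2$. Each of the following holds with probability $1-O(N)\exp(-\Omega(d^{1/5}))$.

(a) Keeping each vertex of the first side independently with probability $p$ gives a $(d_1,d;\delta+d^{-1/5})$-expander.

(b) If $d_1=d_2$, keeping each edge independently with probability $p$ gives a $(d,\delta+d^{-1/5})$-expander.
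\end{lem}

\textbf{Proof:} The degrees are given by Chernoff's bound. Let $M$ and $M'$ be the matrices before and after sampling, so that $\|M\|^2\leq4d_1d_2$.

In (a), $M'^TM'-pM^TM=\sum(\xi_i-p)a_ia_i^T$, where the $a_i$ are the rows of $M$, written as column vectors, and the $\xi_i$ are indicators. Apply (A) with $b=2d_1$, $\nu=8d_1^2d$ and $t=d_1d^{3/5}$. This gives $\sigma_2(M')^2\leq p\sigma_2(M)^2+t\leq d_1d(\delta^2+d^{-2/5})$.

In (b), apply (A) to $M'-pM$ with $b=1$, $\nu=2d$ and $t=d^{4/5}$. $\Box$

\begin{lem}
Let $B$ be a $(d,1/100)$-expander with sides $V_1,V_2$, and let $0<m\leq d/4$. Let $f$ be an integer function on the vertices with $m/2\leq f\leq m$ and $f(V_1)=f(V_2)$. Then $B$ has a spanning subgraph with degrees $f$. In particular, if $d\geq4$ and $|V_1|=|V_2|$, then $B$ has a perfect matching.
\end{lem}

\textbf{Proof:} By the max-flow min-cut theorem, we need $e(A_1,A_2)\geq f(A_1)+f(A_2)-f(V_2)$ for all $A_1\subseteq V_1$ and $A_2\subseteq V_2$. We may assume that the right side is positive and, by symmetry, that $|A_1|\leq|A_2|$. Then $A'=V_2\setminus A_2$ has $|A'|<2|A_1|$, so $|A_2|>|V_2|/3$. Write vol for the sum of degrees. The mixing lemma gives
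$$e(A_1,A')\leq\frac{\mathrm{vol}A_1\,\mathrm{vol}A'}{e(B)}+\frac1{99}\sqrt{\mathrm{vol}A_1\,\mathrm{vol}A'}\leq0.7\,\mathrm{vol}A_1.$$
Hence $e(A_1,A_2)\geq0.3\,\mathrm{vol}A_1\geq m|A_1|\geq f(A_1)$. $\Box$

\medskip
\textbf{Covering almost all edges.}

In the next lemma the uncovered part is governed by the balance of the graph, and not by the possibly much larger error in its links. This is what stops errors from building up later.

\begin{lem}
Fix $c,K>0$, and let $D$ be large. Let $G$ be a $(D,D^{-c})$-good, $\beta$-balanced graph on at most $D^K$ vertices, where $D^{-1/1000}\leq\beta\leq D^{-c}$. Let $\mathcal Z$ be a family of at most $D^K$ sets, each of at most $2D$ edges of $G$. Then some packing leaves only $O(\beta D)$ edges of each $Z\in\mathcal Z$ uncovered.
\end{lem}

\textbf{Proof:} Put $\delta=D^{-c}$. Let $\mathcal T$ be the set of triangles, with the uniform probability measure, and number the parts $1,2,3$. Let $E_i$ denote conditional expectation given the vertex in part $i$. Let $E_{ij}$ denote conditional expectation given the edge between parts $i$ and $j$. These operators are contractions in $L^2$ and in $L^\infty$.

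Let $\{i,j,l\}=\{1,2,3\}$. The triangles through a vertex are the edges of its link, and the normalized matrix of a link has second singular value at most $2\delta$. Therefore
\begin{equation}\label{e1}
\|E_{il}E_{ij}-E_i\|_{2\to2}\leq2\delta .
\end{equation}

Let $t(e)$ and $t(u)$ be the numbers of triangles on an edge $e$ and on a vertex $u$. Let $g_{ij}$ be the function on $\mathcal T$ with value $D/t(e)$, where $e$ is the edge between parts $i$ and $j$. For a function $h$ on $\mathcal T$, define the residuals $r_{ij}=g_{ij}-E_{ij}h$. At a vertex $u$ of part $i$, the value of $E_ig_{ij}$ is $D/t(u)$ times the number of edges from $u$ to part $j$. Since $G$ is $\beta$-balanced, for every $h$ we have
\begin{equation}\label{e2}
\|E_ir_{ij}-E_ir_{il}\|_\infty=O(\beta).
\end{equation}

Start with $h=1$, so that the residuals are $O(\delta)$. A \emph{round} consists of three steps. We add to $h$ the current $r_{12}$, then the current $r_{13}$, and then the current $r_{23}$. Each step at most doubles the largest $L^\infty$ norm of a residual. Let $r$ be the triple of residuals before a round, and let $r',r'',r'''$ be the triples after its three steps. Then $r'_{12}=r''_{13}=r'''_{23}=0$ and
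$$r''_{12}=-E_{12}r'_{13},\qquad r'''_{13}=-E_{13}r''_{23},\qquad r'''_{12}=r''_{12}-E_{12}r''_{23}.$$

Write $\approx$ for equality up to two terms. The first is $O(\beta)$ in $L^\infty$. The second is the image of $r$ under a fixed linear map whose norm is $O(\delta)$ in $L^2$ and $O(1)$ in $L^\infty$. By (\ref{e1}) and (\ref{e2}),
\begin{gather*}
E_{12}r'_{13}\approx E_1r'_{13}\approx E_1r'_{12}=0,\qquad E_{13}r''_{23}\approx E_3r''_{23}\approx E_3r''_{13}=0,\\
E_{12}r''_{23}\approx E_2r''_{23}\approx E_2r''_{12}\approx0.
\end{gather*}
So a round replaces $r$ by $\Theta r+O(\beta)$, where $\Theta$ is linear, $\|\Theta\|_{2\to2}=O(\delta)$ and $\|\Theta\|_{\infty\to\infty}=O(1)$. After $s$ rounds, the residuals have $L^\infty$ norm at most $|\mathcal T|^{1/2}O(\delta)^s+O_s(\beta)$. As $|\mathcal T|\leq D^{3K}$, a constant $s$ makes this $O(\beta)$. At that stage $h=1+O(\delta)$, and the sum of $h$ over the triangles on any edge is $(1+O(\beta))D$.

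Now keep each triangle independently with probability $h/2$. Regard the kept triangles as a hypergraph on the edges of $G$. Its codegrees are at most $1$. Very likely its degrees all lie between $(1-O(\beta))\Delta$ and $\Delta$, for some $\Delta=(1+O(\beta))D/2$. Members of $\mathcal Z$ of size less than $D^{0.6}$ may be ignored. For each other $Z$, give a triangle a weight equal to its number of edges in $Z$. By (B), some packing covers $(1-O(\beta))|Z|$ edges of each such $Z$. $\Box$

\medskip
\textbf{Covering all edges outside a set.}

Given a vertex set $U$, we call an edge \textbf{inner}, \textbf{cross} or \textbf{outer} according as it has two, one or no ends in $U$. In the next lemma, $P$ is a set of inner edges to be protected, and $F$ is a set of inner edges of which we may use a few.

\begin{lem}
Fix $K$ and $0<c\leq a\leq10^{-5}$. Let $D$ be large and put $\eta=D^{-a}$. Let $H$ be a $(D,D^{-c})$-good graph on at most $D^K$ vertices, let $U\subseteq V(H)$, and let $P,F$ be sets of inner edges. Let $\mathcal Z$ be a family of at most $D^K$ sets, each of at most $2D$ edges. Assume the following.

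(a) For each $u\notin U$, the graph $F_u$ formed by the edges of $F$ on the set of all neighbours of $u$ in $U$ is an $(\eta D,D^{-c})$-expander.

(b) Each outer edge lies in at least $\eta D/2$ triangles with third vertex in $U$.

(c) $P$ is $D^{-c}$-sparse. Moreover, give weight $1$ to the edges of $P$, weight $\eta^3$ to the cross edges, and weight $0$ to all others. Then the total weights from any vertex $u$ to the two other parts differ by at most $\eta^{11}\deg_Hu$.

Then there is a set $Q$ of cross edges, with at most $\eta D$ edges in each $Z\in\mathcal Z$, which has the following property. Suppose that $G\subseteq H$ is divisible, $H-G$ is $D^{-c}$-sparse, $P\cup Q\subseteq G$ and $F\cap G\subseteq P$. Then some packing in $(G-P)\cup F$ covers all cross and outer edges of $G$, and uses at most $2\eta|Z|+D^{1/2}$ edges of $F$ in each $Z\in\mathcal Z$.
\end{lem}

\textbf{Proof:} Put each cross edge in $Q$ with probability $\eta^3$, and then put each edge of $Q$ in a subset $Q'$ with probability $\eta$, all independently. For an edge set $W$ and $u\notin U$, let $W(u)=\{y\in U:uy\in W\}$. Put $d=\eta^4D$. By Chernoff's bound and Lemma 3.1(a), the following are very likely, and we fix $Q,Q'$ satisfying them.
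\begin{itemize}
\item[(i)] $Q$ has at most $\eta D$ edges in each fan and in each $Z\in\mathcal Z$.
\item[(ii)] At each vertex $u$, the numbers of edges of $P\cup Q$ going to the two other parts differ by at most $2\eta^{11}\deg_Hu$.
\item[(iii)] Each outer edge lies in at least $\eta^9D/4$ triangles whose other edges are in $Q'$.
\item[(iv)] Each inner edge lies in at most $2\eta^6D$ triangles whose other edges are in $Q$.
\item[(v)] For $u\notin U$, the graph $F_u[Q(u)]$ is a $(d,o(1))$-expander. Every vertex of $F_u$ has $(1+o(1))d$ neighbours in $Q(u)$ and $o(d)$ neighbours in $Q'(u)$.
\end{itemize}
Now let $G$ be given. We build the packing in three steps.

\emph{Step 1.} The graph $G_1=G-P-Q$ is $(D,O(D^{-c}))$-good. Since $G$ is divisible, (ii) shows that $G_1$ is $O(\eta^{11})$-balanced. Apply Lemma 3.3 to $G_1$ and its intersections with the fans of $H$. We get a packing for which the set $W$ of uncovered edges of $G_1$ is $\eta^{10}$-sparse in $H$.

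\emph{Step 2.} For each outer edge of $W$, list the triangles given by (iii). An edge $uy\in Q'$ with $u\notin U$ occurs in at most $\eta^{10}D$ listed triangles, since each of them has an edge of $W$ in the fan of $uy$ at $u$. So a listed triangle shares an edge with at most $2\eta^{10}D$ triangles from other lists. By (C) we can choose edge-disjoint triangles, one from each list. All outer edges of $G$ are now covered.

\emph{Step 3.} For $u\notin U$, let $V(u)$ be the set of all $y$ for which $uy$ is a still uncovered edge of $G$. By divisibility, $V(u)$ has equally many vertices in its two parts. Also
$$Q(u)\setminus Q'(u)\subseteq V(u)\subseteq Q(u)\cup W(u).$$
A vertex of $F_u$ has at most $\eta^{10}D=o(d)$ neighbours in $W(u)$. So by (v), all degrees in $F_u[V(u)]$ are $(1+o(1))d$. Adding the vertices of $W(u)$ to $F_u[Q(u)]$ raises $\sigma_2$ by $O(\sqrt{d\,\eta^{10}D})=o(d)$. Hence $F_u[V(u)]$ is a $(d,o(1))$-expander.

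By (iv) and the sparseness of $W$, an edge of $F$ lies in at most $3\eta^6D$ of the graphs $F_u[V(u)]$. Independently for each edge of $F$, assign it to at most one of the corresponding vertices $u$, choosing each with probability $1/(3\eta^5D)$. An edge is then assigned with total probability at most $\eta$. So very likely each $Z\in\mathcal Z$ has at most $2\eta|Z|+D^{1/2}$ assigned edges. By Lemma 3.1(b), very likely the edges assigned to any $u$ form a $(D^a/3,o(1))$-expander on $V(u)$.

By Lemma 3.2 this expander has a perfect matching. Join $u$ to the edges of that matching, for every $u\notin U$. The resulting triangles are edge-disjoint and cover the remaining cross edges. Steps 1 and 2 used no edge of $F$, since $F\cap G\subseteq P$. $\Box$

\medskip
\textbf{A chain of subsets.}

\begin{nota}
Put $a_1=10^{-7}$ and $a_2=10^{-5}$. Let $T_0$ be a large absolute constant, and let $n$ be large in terms of $T_0$. Put $T=\max(T_0,\alpha^{-a_1/4})$, so that $T\leq n^{a_1/2}$. Define
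$$D_0=n,\qquad\eta_\ell=D_\ell^{-a_1},\qquad D_{\ell+1}=\eta_\ell D_\ell .$$
Let $L$ be the first index with $D_L\leq T$. Then $L\geq2$, $D_L\geq T^{1/2}$ and $1/\alpha\leq D_L^{8/a_1}$. Finally, put $\theta=D_L^{-a_2}$ and $m=\lceil6\theta D_L\rceil$.
\end{nota}

All the $D_\ell$, $\ell\leq L$, are large because $T_0$ is large. Asymptotic notation at level $\ell$ refers to $D_\ell$.

\begin{lem}
There are sets $V(\Gamma)=U_0\supseteq U_1\supseteq\dots\supseteq U_L$, $I\subseteq R$ and $J\subseteq C$ with the following properties, where $H_\ell=\Gamma[U_\ell]$ and $X=S\cap U_L$.

(a) $|U_\ell|\leq8D_\ell/\alpha$. In particular, $|U_\ell|$ is bounded by a fixed power of $D_\ell$.

(b) For $\ell<L$ and $u\in U_\ell$, the part of $\Gamma_u$ induced by $U_{\ell+1}$ is a $(D_{\ell+1},D_{\ell+1}^{-1/6})$-expander.

(c) For $\ell<\ell'\leq\min(\ell+2,L)$, each edge of $H_\ell$ lies in $(1+o(1))D_{\ell'}$ triangles with third vertex in $U_{\ell'}$.

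(d) $C\cap U_L\subseteq J\subseteq U_1$ and $|J|=|X|$. The graph $\Gamma[J\cup X]$ is a $(kD_L/n,D_L^{-1/6})$-expander. Each vertex of $C\cup S$ is joined by flags to at most $n/1000$ vertices of $U_1$.

(e) $|I|=m$, $I\cap U_1=\emptyset$, and every row in $I$ is adjacent to every symbol in $X$.
\end{lem}

\textbf{Proof:} If $T>T_0$, fix any set $I$ of $m$ rows, and let $Y$ be the set of symbols which are non-adjacent to some row of $I$. If $T=T_0$, put $Y=\emptyset$; in this case $I$ is chosen at the end.

For $1\leq\ell<L$, form $U_\ell$ by keeping each vertex of $U_{\ell-1}$ independently with probability $\eta_{\ell-1}$. Along with (a)--(c), we maintain that the flags of $H_\ell$ form a $(kD_\ell/n,D_\ell;D_\ell^{-1/6})$-expander. Suppose all is well up to level $\ell-1$. Two applications of Lemma 3.1(a) give the required expanders at level $\ell$, with error at most
$$D_{\ell-1}^{-1/6}+2D_\ell^{-1/5}=o(D_\ell^{-1/6}).$$
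Chernoff's bound gives (a), (c) and, at level $1$, the last statement of (d). Only polynomially many events are involved. So level $\ell$ fails with probability at most $1/D_\ell$, and the sum of these probabilities is small.

At level $L$, first keep each row and each symbol of $U_{L-1}$ with probability $\eta_{L-1}$, and discard the symbols in $Y$. This defines $R\cap U_L$ and $X$. To see that discarding is harmless, let $T>T_0$. A column has at most $\lambda m$ neighbours in $Y$. The expected number of these in $U_{L-1}$ is at most $2\alpha mD_{L-1}\leq1$, since $D_L\leq\alpha^{-a_1/4}$. So the expected number of columns in $U_{L-2}$ with at least $D_L^{1/2}$ neighbours in $Y\cap U_{L-1}$ is at most
$$\frac{vD_{L-2}/n}{\lceil D_L^{1/2}\rceil!}=o(1).$$
Thus we may assume that discarding $Y$ lowers each degree and triangle count under consideration by at most $D_L^{1/2}$.

Counting the flags between $C\cap U_{L-1}$ and $X$ in two ways now gives
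$$q:=\frac{|X|}{|C\cap U_{L-1}|}=\eta_{L-1}\frac kn\left(1+o(D_L^{-1/6})\right).$$
Form $J$ by keeping each column of $U_{L-1}$ with probability $q$. Form $C\cap U_L$ by keeping each column of $J$ with probability $n/k$. As before, (a)--(c) at level $L$ and the expansion in (d) are very likely. The binomial variable $|J|$ has the integer mean $|X|$, which is therefore its mode. So $|J|=|X|$ with probability at least $1/(|U_{L-1}|+1)$, and the very likely events remain so after conditioning on this equality.

It remains to prove (e). If $T>T_0$, then $I$ meets $U_1$ with probability at most $m\eta_0\leq n^{-a_1/2}$. If $T=T_0$, then $1/\alpha$, $m$ and the bound in (a) on $s=|X|$ are bounded in terms of $T_0$. Given $s$, the set $X$ is a uniformly random $s$-subset of $S$. A row has $(1-\alpha)v$ neighbours in $S$, and two rows have $v-2k+\lambda=(1-\alpha)^2v+O(1)$ common neighbours there. By Chebyshev's inequality, at least $2^{-s-1}k$ rows are adjacent to all of $X$, with probability tending to $1$ as $n\to\infty$. Also $|R\cap U_1|=o(k)$ with probability tending to $1$. So we can choose $I$ among these rows and outside $U_1$. $\Box$

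\medskip
\textbf{Construction of the triple array.}

\begin{theo}
There is a constant $n_0$ such that $\mathbb A(\mathcal D,\infty)$ is orderable for every symmetric design $\mathcal D$ of order at least $n_0$ and every point $\infty$ of $\mathcal D$.
\end{theo}

\textbf{Proof:} Take the sets of Lemma 3.5, and put $c=a_1/2$. Each $H_\ell$ is $(D_\ell,D_\ell^{-1/6})$-good.

\emph{Step 1: a regular graph on $J\cup X$.} Independently for each flag of $H_L$, put it in a set $F_*$ with probability $\theta$, in a set $P_*$ with probability $\theta^3$, and otherwise in neither. Very likely the maximum degrees of $F_*$ and $P_*$ are at most $3\theta D_L$ and $3\theta^3D_L$. Very likely also, the hypotheses of Lemma 3.4 hold for
\begin{equation}\label{e3}
H=H_L,\quad U=U_L\setminus R,\quad P=P_*,\quad F=F_*,\quad a=a_2.
\end{equation}
Indeed, (a) follows from Lemma 3.1(b), and there are no outer edges. Part (c) follows from Chernoff's bound, since $H_L$ is $O(D_L^{-1/6})$-balanced. Fix such $F_*$ and $P_*$.

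Apply Lemma 3.2 to $\Gamma[J\cup X]-F_*-P_*$ with $f=m-\deg_{F_*}$, and add $F_*$ to the resulting subgraph. We obtain an $m$-regular graph $\Lambda$ of flags on $J\cup X$ which contains $F_*$ and avoids $P_*$.

\emph{Step 2: the rows in $I$, outside $J\cup X$.} Take the rows $i\in I$ in turn. From the link $\Gamma_i$ delete the vertices of $J\cup X$ and the edges of the matchings already chosen. By Lemma 3.5(d) and (e), what remains is an $(n,1/100)$-expander with equal sides. Choose a perfect matching $M_i$ in it.

Let $\Gamma^*$ be obtained from $\Gamma$ by deleting the rows in $I$ and the flags in $\Lambda$ and in all the $M_i$. Each column or symbol loses as many flags as edges to $I$, and at most $m$ of each. So $\Gamma^*$ is divisible. Let $H_\ell^*$ be the subgraph of $\Gamma^*$ induced by $U_\ell\setminus I$. We have $m=O(D_\ell^{1-a_2})$ for all $\ell\leq L$. Therefore $H^*_\ell$ is $(D_\ell,O(D_\ell^{-a_2}))$-good, and Lemma 3.5(b) holds in $\Gamma^*$ with error $O(D_{\ell+1}^{-a_2})$.

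\emph{Step 3: the other rows.} We show by downward induction on $\ell$ that there is a set $P_\ell\subseteq H^*_\ell$ with these two properties.
\begin{itemize}
\item[(P1)] If $\ell\geq1$, then $P_\ell$ has at most $3\eta_\ell D_\ell$ edges in each fan of $H_{\ell-1}$.
\item[(P2)] Let $G$ be divisible, with $P_\ell\subseteq G\subseteq H^*_\ell$. Suppose that $H^*_\ell-G$ has at most $\eta_\ell D_\ell$ edges in each fan of $H_\ell$. Then some packing in $G\cup\Lambda$ covers every edge of $G$ which meets $R$.
\end{itemize}
At level $\ell$ we use Lemma 3.4 with $D=D_\ell$. The family $\mathcal Z$ consists of the fans of $H_{\ell+1}$ (if $\ell<L$) and the intersections with $H_\ell$ of the fans of $H_{\ell-1}$ (if $\ell\geq1$). By Lemma 3.5(a)--(c), this family is admissible for an absolute constant $K$.

For $\ell=L$, apply the lemma to (\ref{e3}) and put $P_L=P_*\cup Q$. This set avoids $\Lambda$, so it lies in $H^*_L=H_L-\Lambda$. It satisfies (P1) because $\theta\leq\eta_L$. If $G$ is as in (P2), then $H_L-G$ is $(\eta_L+m/D_L)$-sparse and $F_*\cap G=\emptyset$. The edges meeting $R$ are exactly the cross edges, so the lemma gives (P2).

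For $\ell<L$, take
$$H=H^*_\ell,\quad U=U_{\ell+1},\quad P=H^*_{\ell+1},\quad F=P-P_{\ell+1},\quad a=a_1 .$$
We check the hypotheses of Lemma 3.4. By (P1) at level $\ell+1$, removing $P_{\ell+1}$ takes at most $3\eta_{\ell+1}D_{\ell+1}$ edges from each vertex of the link of any $u\notin U$. So $F_u$ is a $(D_{\ell+1},O(\eta_{\ell+1}))$-expander, which gives (a). Hypothesis (b) and the sparseness of $P$ follow from Lemma 3.5(c).

For the rest of (c), consider the weight from a vertex $u$ into one part. It is a combination, with coefficients in $[0,1]$ that do not depend on the part, of the number of neighbours of $u$ in that part and the number of these in $U$. Each of the two numbers is the same for both parts up to a factor $1+O(D_{\ell+1}^{-a_2})$, because the corresponding links are nearly regular. This error is $o(\eta_\ell^{11})$, since $11a_1<(1-a_1)a_2$.

Let $Q$ be given by the lemma, and put $P_\ell=P\cup Q$. A fan of $H_{\ell-1}$ contains at most $2D_{\ell+1}=2\eta_\ell D_\ell$ edges of $P$ by Lemma 3.5(c), and at most $\eta_\ell D_\ell$ edges of $Q$. So (P1) holds.

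Let $G$ be as in (P2). Its inner edges are exactly those of $P$. Removing the packing given by the lemma leaves a divisible graph $G'$ with $P_{\ell+1}\subseteq G'\subseteq H^*_{\ell+1}$. In each fan of $H_{\ell+1}$, the number of edges of $H^*_{\ell+1}-G'$ is at most
$$4\eta_\ell D_{\ell+1}+D_\ell^{1/2}\leq\eta_{\ell+1}D_{\ell+1}.$$
So (P2) at level $\ell+1$ applies to $G'$. The two packings together prove (P2) at level $\ell$.

\emph{Step 4: completing the rows in $I$.} Apply (P2) with $\ell=0$ and $G=\Gamma^*$. We get a packing in $\Gamma^*\cup\Lambda$ which covers every edge of $\Gamma^*$ meeting $R$. Since $\Gamma^*$ is divisible, this packing uses exactly as many flags at each column or symbol as that vertex has in $\Gamma^*$. Hence the unused flags of $\Gamma^*\cup\Lambda$ form a graph with the same degrees as $\Lambda$, that is, an $m$-regular bipartite graph on $J\cup X$.

By K\"onig's theorem this graph is a union of $m$ disjoint perfect matchings $M'_i$, $i\in I$. Every row $i\in I$ is adjacent to all of $J\cup X$, so $M_i\cup M'_i$ is a perfect matching of $\Gamma_i$. Joining each $i\in I$ to the edges of this matching extends our packing to one which covers $\Gamma$. $\Box$

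\begin{cor}
Agrawal's conjecture has at most finitely many exceptions. For all but finitely many pairs $(p,q)$ with $p,q\geq3$, a $p\times q$ triple array on $p+q-1$ symbols exists if and only if a symmetric $2$-$(p+q,p,\lambda)$ design exists.
\end{cor}

\textbf{Example: further series.} A Hadamard matrix of order $4t$ gives a symmetric $2$-$(4t-1,2t-1,t-1)$ design of order $t$. So for $t\geq n_0$ it gives a $(2t-1)\times2t$ triple array on $4t-2$ symbols, whether or not $2t-1$ is a prime power. The points and hyperplanes of $PG(d,s)$ form a symmetric design of order $s^{d-1}$. So there is an extremal triple array with $(s^d-1)/(s-1)$ rows and $s^d$ columns for all but finitely many pairs of a prime power $s$ and a dimension $d\geq2$.

\begin{thebibliography}{99}
\bibitem{agr} H. Agrawal, Some methods of construction of designs for two-way elimination of heterogeneity, J. Amer. Statist. Assoc. 61 (1966), 1153--1171.
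\bibitem{bb} S. Bagchi and B. Bagchi, Triple arrays from ovals in finite projective planes, arXiv:2607.20275.
\bibitem{bs} S. Bagchi and K. R. Shah, On the optimality of a class of row-column designs, J. Statist. Plann. Inference 23 (1989).
\bibitem{bcn} R. A. Bailey, P. J. Cameron and T. Nilson, Sesqui-arrays, a generalisation of triple arrays, Australas. J. Combin. 71 (2018), 427--451.
\bibitem{min} B. Barber, S. Glock, D. K\"uhn, A. Lo, R. Montgomery and D. Osthus, Minimalist designs, Random Structures Algorithms 57 (2020).
\bibitem{bklot} B. Barber, D. K\"uhn, A. Lo, D. Osthus and A. Taylor, Clique decompositions of multipartite graphs and completion of Latin squares, J. Combin. Theory Ser. A 151 (2017).
\bibitem{cyz} G. Chen, Y. Yue and Y. Zhang, The existence spectrum of near triple arrays with four rows, arXiv:2609.23584.
\bibitem{dlp} M. Delcourt, T. Lesgourgues and L. Postle, Triangle decompositions of two-dimensional simplicial complexes, arXiv:2611.28360.
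\bibitem{egj} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, Combin. Probab. Comput. 29 (2020); arXiv:1907.09946.
\bibitem{gklo} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, Mem. Amer. Math. Soc. 284 (2023).
\bibitem{go} A. Gordeev and L.-D. \"Ohman, Resolvable triple arrays, Electron. J. Combin. 33(2) (2026), P2.35.
\bibitem{hax} P. E. Haxell, A note on vertex list colouring, Combin. Probab. Comput. 10 (2001), 345--347.
\bibitem{kee} P. Keevash, The existence of designs II, arXiv:1802.05900.
\bibitem{mcs} J. P. McSorley, N. C. K. Phillips, W. D. Wallis and J. L. Yucas, Double arrays, triple arrays and balanced grids, Des. Codes Cryptogr. 35 (2005), 21--45.
\bibitem{nc} T. Nilson and P. J. Cameron, Triple arrays from difference sets, J. Combin. Des. 25 (2017).
\bibitem{opp} I. Oppenheim, Local spectral expansion approach to high dimensional expanders, Part I: descent of spectral gaps, Discrete Comput. Geom. 59 (2018).
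\bibitem{pwy} D. A. Preece, W. D. Wallis and J. L. Yucas, Paley triple arrays, Australas. J. Combin. 33 (2005).
\bibitem{sh} C. A. B. Smith and H. O. Hartley, The construction of Youden squares, J. Roy. Statist. Soc. Ser. B 10 (1948).
\bibitem{tr} J. A. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. 12 (2012), 389--434.
\end{thebibliography}

\end{document}
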